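\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\define}[1]{{\bf #1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\shd}{\mathrm{shd}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Entropy of noisy orientations]
{Furstenberg entropy of noisy orientations of a tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hartman and Yadin that, for a
finitely supported random walk on a free group, every number between zero
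and the random walk entropy is the Furstenberg entropy of an ergodic
stationary action. The proof needs only a finite first moment.

The actions are obtained by pointing every edge of the Cayley tree at the
limit of the random walk, and then reversing edges independently at random.
Their entropy is given by an explicit formula in the noise parameter.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the possible values of the Furstenberg entropy for
actions of a free group. We begin with the definitions.

Let $\mu$ be a probability measure on a countable group $G$. Suppose that
$\mu$ is \define{generating}, meaning that every element of $G$ is a product
of elements of its support, and that its Shannon entropy $H(\mu)$ is finite.
An action of $G$ on a standard probability space $(X,m)$ is
\define{stationary} if $m=\sum_g\mu(g)\,gm$. Its
\define{Furstenberg entropy} is
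\begin{equation}\label{eq:def}
\begin{aligned}
h_\mu(X,m)&=-\sum_g\mu(g)\int\log\frac{dg^{-1}m}{dm}\,dm\\
&=\sum_g\mu(g)\int\log\frac{dgm}{dm}\,dgm .
\end{aligned}
\end{equation}
By Kaimanovich and Vershik \cite{KV}, this number lies between $0$ and the
\define{random walk entropy}
\[
h=h_{RW}(G,\mu)=\lim_{t\to\infty}\tfrac1t H(\mu^t),
\]
where $\mu^t$ is the $t$-th convolution power.

\begin{definition}
The pair $(G,\mu)$ has \define{full realization} if for each $c\in[0,h]$
there is an ergodic stationary action with Furstenberg entropy $c$.
\end{definition}

Let $\F_r$ be the free group of rank $r$ and let $|g|$ denote word length.
Hartman and Yadin \cite{HY} proved the following for finitely supported
measures.

\begin{theorem}\label{thm:main}
Let $2\le r<\infty$, and let $\mu$ be a generating probability measure on
$\F_r$ that is finitely supported or, more generally, satisfies
$\sum_g\mu(g)|g|<\infty$. Then $(\F_r,\mu)$ has full realization.
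\end{theorem}

The earlier proofs use Poisson bundles over invariant random subgroups.
The entropy of those bundles is not computed, and the work goes into showing
that it is continuous along suitable families which exhaust the interval.
We use a different family of actions, whose entropy can be computed. The
proof requires neither a continuity theorem for entropy nor an
identification of the Poisson boundary. Apart from elementary probability,
it relies only on the classical facts listed in Section~\ref{sec:facts}.

\subsection{Noisy orientations}

The $\mu$-random walk escapes to a random end $\xi$ of the Cayley tree, at
some speed $\ell>0$. Fix $p\in[\frac12,1)$. Given $\xi$, orient the edges of
the tree independently, each pointing towards $\xi$ with probability $p$ and
away from it otherwise. Now forget $\xi$. What remains is a probability
measure $m_p$ on the space $\Omega$ of all orientations. Put
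\[
D(p)=(2p-1)\log\frac{p}{1-p}.
\]

\begin{theorem}\label{thm:formula}
Let $\mu$ be as in Theorem~\ref{thm:main}. For every $p\in[\frac12,1)$ the
action of $\F_r$ on $(\Omega,m_p)$ is stationary and ergodic. If
$\ell D(p)<h$, then
\[
h_\mu(\Omega,m_p)=\ell D(p).
\]
\end{theorem}

Since $D$ takes all values in $[0,\infty)$, this realizes all of $[0,h)$.

The idea is to compare $m_p$ with the product measure in which the edges
point towards the root, instead of $\xi$, with probability $p$. Given $\xi$,
the two differ only along the ray to $\xi$. The first $k$ edges of that ray
contribute a likelihood ratio of about $e^{D(p)k}$, while their probability
of being the start of the ray is at most about $e^{-hk/\ell}$. So when
$\ell D(p)<h$ the ray is lost in the noise, and $m_p$ is absolutely
continuous with respect to the product measure. The entropy can then be
computed from the product measure, and each edge of net progress made by the
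walk contributes $D(p)$.

\subsection{Related results}

The realization problem goes back to Nevo and Zimmer \cite{NZ}. Bowen
\cite{Bowen} solved it for the simple random walk on $\F_r$. Hartman and
Yadin \cite{HY} treated all finitely supported measures, by intersecting
random conjugates of subgroups whose Schreier graphs are glued from trees
and nilpotent quotients. Ron-George and Yadin \cite{RGY} treated symmetric
measures with finite fourth moment on virtually free groups. Brieussel and
Zheng \cite[Theorem~1.10]{BZ} proved full realization on $\F_r$ assuming
finite entropy and finite logarithmic moment. They identify Bowen's bundles
by a strip criterion and then prove upper and lower semicontinuity of the
entropy. See also Brieussel and Oppelmayer \cite{BO} on continuity of
entropy for these bundles.

Thus Theorem~\ref{thm:main} is known, and it is the proof that we offer. We
do not recover the weaker moment condition of \cite{BZ}, nor the additional
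fact that the values can be attained by Poisson bundles.

The ingredients have the following sources. The space $\Omega$, with the
product measures biased towards a vertex, was studied as a nonsingular action
by Arano, Isono and Marrakchi \cite[Section~10]{AIM}, following Vaes and Wahl
\cite{VW}. Detecting a ray hidden in a noisy tree is a problem studied in
\cite{ACHZ} and by Berger and Peres \cite{BP}. The threshold in
Proposition~\ref{prop:ac}, which compares a relative entropy with a local
dimension, is of the kind found in \cite{BP}. We prove it by the spine method
of Lyons, Pemantle and Peres \cite{LPP,Lyons}. Lemma~\ref{lem:dim} is one
half of the dimension formula for harmonic measure
\cite{Kaimanovich,Ledrappier,LePrince}. Computing the entropy through a
reference measure is an idea of Furstenberg \cite[Lemma~8.9]{Furstenberg}.
We prove what we need of each of these. To our knowledge they have not
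previously been combined to address the realization problem.

\section{Preliminaries}

From now on $G=\F_r$, and $\mu$ is as in Theorem~\ref{thm:main}. A finite
first moment on a finitely generated group implies $H(\mu)<\infty$.

\subsection{The tree}

We identify $G$ with the vertex set of its Cayley tree $T$, on which it acts
from the left. The identity element is the root, denoted $\rho$. A ball of
radius $R$ has at most $(2r)^{R+1}$ vertices.

The space of ends $\partial T$ consists of the infinite reduced words. We
write $\xi_k$ for the prefix of length $k$ of an end $\xi$. The
\define{shadow} $\shd(x)$ of $x\in G$ is the set of ends with prefix $x$.
For $x,y\in G\cup\partial T$, let $(x|y)$ be the length of their longest
common prefix. Then $(x|z)\ge\min\{(x|y),(y|z)\}$, and the distance between
two vertices is $d(x,y)=|x|+|y|-2(x|y)$.

\subsection{Random walk entropy and speed}\label{sec:facts}

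Let $X_1,X_2,\ldots$ be independent with law $\mu$, and put
$Z_t=X_1\cdots X_t$. We use three classical facts.
\begin{enumerate}
\item By Kingman's subadditive ergodic theorem, the speed
$\ell=\lim_t\E|Z_t|/t$ exists, and almost surely
\begin{equation}\label{eq:kingman}
|Z_t|=\ell t+o(t),\qquad \mu^t(Z_t)=e^{-ht+o(t)}
\end{equation}
(see \cite{Derriennic,KV}).
\item We have $h>0$ because $G$ is non-amenable \cite{KV}. Hence $\ell>0$,
because $h\le\ell\log(2r-1)$ \cite{Guivarch}.
\item The Poisson boundary of $(G,\mu)$ is an ergodic stationary space with
Furstenberg entropy $h$ \cite{KV}. This serves only to realize the endpoint
$h$.
\end{enumerate}

\subsection{Harmonic measure}

The next two lemmas are standard consequences of \eqref{eq:kingman}.

\begin{lemma}\label{lem:limit}
Almost surely $Z_t$ converges to an end $\xi$, and $(Z_t|\xi)=\ell t+o(t)$.
Moreover,
\begin{equation}\label{eq:speed}
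\E\big[\,2(Z_1|\xi)-|Z_1|\,\big]=\ell .
\end{equation}
\end{lemma}

\begin{proof}
The first moment gives $|X_t|=o(t)$ almost surely. So, uniformly in $s>t$,
\[
(Z_t|Z_s)\ge\inf_{u\ge t}(Z_u|Z_{u+1})
\ge\inf_{u\ge t}\big(|Z_u|-|X_{u+1}|\big)=\ell t+o(t).
\]
As $\ell>0$, the walk converges to an end $\xi$, and
$\ell t+o(t)\le(Z_t|\xi)\le|Z_t|$.

Next, $|Z_t|-|Z_1^{-1}Z_t|=2(Z_1|Z_t)-|Z_1|$ is at most $|Z_1|$ in absolute
value, and has expectation $\E|Z_t|-\E|Z_{t-1}|$. By dominated convergence,
these differences tend to the left side of \eqref{eq:speed}. Their Ces\`aro
means are $\E|Z_t|/t$, which tend to $\ell$.
\end{proof}

The law $\nu$ of $\xi$ is the \define{harmonic measure}. The end
$Z_t^{-1}\xi=\lim_s X_{t+1}\cdots X_s$ has law $\nu$ and is independent of
$Z_t$.

\begin{lemma}\label{lem:dim}
Let $0<\alpha<h/\ell$. Almost surely, $\nu(\shd(\xi_k))\le e^{-\alpha k}$
for all large $k$.
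\end{lemma}

\begin{proof}
Call a word $x$ of length $k$ \emph{heavy} if $\nu(\shd(x))>e^{-\alpha k}$.
There are at most $e^{\alpha k}$ heavy words of length $k$. Fix $\eps>0$ and
put $t=t(k)=\lfloor k/\ell\rfloor$. Let $A_k$ be the set of $g\in G$ that lie
within distance $\eps k$ of a heavy word of length $k$ and satisfy
$\mu^t(g)\le e^{-(h/\ell-\eps)k}$. Then
\[
\Pr[Z_t\in A_k]=\mu^t(A_k)
\le e^{\alpha k}\,(2r)^{\eps k+1}\,e^{-(h/\ell-\eps)k}.
\]
If $\eps$ is small enough, this is summable in $k$. By Borel--Cantelli,
almost surely $Z_{t(k)}\notin A_k$ for all large $k$.

On the other hand, $|Z_t|$ and $(Z_t|\xi)$ are both $k+o(k)$, so
$d(Z_t,\xi_k)=o(k)$. Also $\mu^t(Z_t)=e^{-hk/\ell+o(k)}$. So for large $k$,
if $\xi_k$ were heavy then $Z_t$ would belong to $A_k$.
\end{proof}

\section{Noisy orientations}

\subsection{The stationary space}

Let $\Omega$ be the set of all orientations of the edges of $T$. With the
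product topology it is a compact metrizable space, on which $G$ acts by
homeomorphisms. Let $\cF_k$ be the finite algebra of subsets of $\Omega$
determined by the edges in the ball of radius $k$ around $\rho$.

Fix $p\in[\frac12,1)$, and write $q=1-p$ and $D=D(p)=(p-q)\log(p/q)$. For
$x\in G\cup\partial T$, let $P_x$ be the product measure on $\Omega$ in which
each edge points to the side of $T$ containing $x$ with probability $p$, and
to the other side with probability $q$. Then $gP_x=P_{gx}$ for $g\in G$, and
\begin{equation}\label{eq:local}
P_x=P_y\ \text{ on }\cF_k\qquad\text{whenever }(x|y)\ge k .
\end{equation}
Define
\[
m=m_p=\int_{\partial T}P_\eta\,d\nu(\eta).
\]

We sample from $m$ as follows: run the walk $(Z_t)$, and given the walk, draw
$\omega\in\Omega$ with law $P_\xi$. From here on $\Pr$ and $\E$ refer to the
walk and $\omega$ together. Given the walk, $Z_t^{-1}\omega$ has law
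$P_{Z_t^{-1}\xi}$. Therefore
\begin{equation}\label{eq:shift}
Z_t^{-1}\omega\text{ has law $m$ and is independent of }Z_t .
\end{equation}

\begin{lemma}\label{lem:ergodic}
The action of $G$ on $(\Omega,m)$ is stationary and ergodic.
\end{lemma}

\begin{proof}
By \eqref{eq:shift}, the law of $\omega$ given $Z_1=g$ is $gm$. Averaging
over $g$ gives stationarity.

Let $B\in\cF_k$. The event $(Z_t|\xi)>2k$ has probability tending to $1$. On
this event the balls of radius $k$ around $\rho$ and $Z_t$ are disjoint, so
by \eqref{eq:local},
\[
\Pr[\,\omega\in B,\ Z_t^{-1}\omega\in B\mid\text{the walk}\,]
=P_\xi(B)\,P_\xi(Z_tB)=P_{Z_t}(B)\,P_{Z_t^{-1}\xi}(B).
\]
The two factors on the right are independent random variables. The first
converges to $P_\xi(B)$, and both $P_\xi(B)$ and the second have mean $m(B)$.
Hence
\[
\Pr[\,\omega\in B,\ Z_t^{-1}\omega\in B\,]\to m(B)^2 .
\]
Now let $A$ be an invariant Borel set, so that
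$\Pr[\omega\in A,\ Z_t^{-1}\omega\in A]=m(A)$. Since $\omega$ and
$Z_t^{-1}\omega$ both have law $m$, we obtain
$|m(A)-m(B)^2|\le 2m(A\triangle B)$. Approximating $A$ by sets
$B\in\bigcup_k\cF_k$ gives $m(A)=m(A)^2$.
\end{proof}

\subsection{Likelihood ratios}

For an edge $b$, define a function $\lambda_b$ on $\Omega$ to be $p/q$ if $b$
points away from $\rho$, and $q/p$ if it points towards $\rho$. For $x\in G$,
the measures $P_x$ and $P_\rho$ differ only on the edges of the geodesic
$[\rho,x]$, and
\[
L_x:=\frac{dP_x}{dP_\rho}=\prod_{b\in[\rho,x]}\lambda_b .
\]
Given the walk, the variables $\lambda_b(\omega)$ are independent. The value
$p/q$ has probability $p$ if $b$ is on the ray $[\rho,\xi)$, and probability
$q$ otherwise. Thus, conditionally on the walk,
\begin{equation}\label{eq:means}
\begin{array}{ll}
\text{on the ray:} & \log\lambda_b(\omega)\text{ has mean }D,\\[2pt]
\text{off the ray:} & \log\lambda_b(\omega)\text{ has mean }-D,
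\text{ and }\lambda_b(\omega)\text{ has mean }1 .
\end{array}
\end{equation}

\section{Full realization for the free group}

\subsection{Absolute continuity}

\begin{prop}\label{prop:ac}
If $\ell D<h$, then $m\ll P_\rho$.
\end{prop}

\begin{proof}
By \eqref{eq:local}, the density of $m$ with respect to $P_\rho$ on $\cF_k$
is
\[
W_k=\sum_{|x|=k}\nu(\shd(x))\,L_x .
\]
Let $\cG$ be the $\sigma$-algebra generated by $\xi$ and by the orientations
that $\omega$ gives to the edges of $[\rho,\xi)$. If $(x|\xi)=j$, then the
geodesic $[\rho,x]$ leaves the ray at $\xi_j$, so
$\E[L_x(\omega)\mid\cG]=L_{\xi_j}(\omega)$ by \eqref{eq:means}. The words $x$
of length $k$ with $(x|\xi)=j$ have disjoint shadows, all contained in
$\shd(\xi_j)$. Hence for every $k$,
\[
\E[W_k(\omega)\mid\cG]\le
S:=\sum_{j\ge0}\nu(\shd(\xi_j))\,L_{\xi_j}(\omega).
\]
By the law of large numbers, $L_{\xi_j}(\omega)=e^{Dj+o(j)}$ almost surely.
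Lemma~\ref{lem:dim}, with $D<\alpha<h/\ell$, then shows that $S<\infty$
almost surely.

Markov's inequality, conditionally on $\cG$, gives
\[
m(W_k>M)\le\delta(M):=\E\min\{1,S/M\},
\]
and $\delta(M)\to0$ as $M\to\infty$. Splitting $B\in\cF_k$ according to
whether $W_k\le M$, we get
\[
m(B)\le M\,P_\rho(B)+\delta(M).
\]
This bound does not involve $k$, so it extends to all Borel sets $B$ by the
monotone class theorem. If $P_\rho(B)=0$, letting $M\to\infty$ gives
$m(B)=0$.
\end{proof}

\subsection{Computing the entropy}

\begin{prop}\label{prop:entropy}
If $m\ll P_\rho$, then $h_\mu(\Omega,m)=\ell D$.
\end{prop}

\begin{proof}
Put $R=\frac{dZ_1m}{dm}(\omega)$. The law of $\omega$ given $Z_1=g$ is $gm$,
so \eqref{eq:def} reads $h_\mu(\Omega,m)=\E\log R$. The variable $\log R$ is
integrable: stationarity gives $R\le1/\mu(Z_1)$, where $H(\mu)<\infty$, and
in the other direction $\E[1/R]\le1$.

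Let $W=dm/dP_\rho$. As $gP_\rho=P_g$, the density of $gm$ with respect to
$P_\rho$ is $W(g^{-1}\,\cdot\,)L_g$. Therefore, almost surely,
\[
\log R=\log L_{Z_1}(\omega)+U-V,
\]
where $U=\log W(Z_1^{-1}\omega)$ and $V=\log W(\omega)$.
By \eqref{eq:shift}, $U$ and $V$ have the same law, and they are almost
surely finite. Their difference is integrable, because $\log R$ is and
$|\log L_{Z_1}|\le|Z_1|\log(p/q)$. It follows that $\E[U-V]=0$. Indeed, if
$U_M,V_M$ are the truncations of $U,V$ to $[-M,M]$, then $\E[U_M-V_M]=0$ and
$|U_M-V_M|\le|U-V|$, so dominated convergence applies.

Finally, the geodesic $[\rho,Z_1]$ has $(Z_1|\xi)$ edges on the ray
$[\rho,\xi)$ and $|Z_1|-(Z_1|\xi)$ edges off it. By \eqref{eq:means} and
\eqref{eq:speed},
\[
h_\mu(\Omega,m)=\E\log L_{Z_1}(\omega)
=D\cdot\E\big[\,2(Z_1|\xi)-|Z_1|\,\big]=\ell D.\qedhere
\]
\end{proof}

\subsection{Full realization}

\begin{proof}[Proof of Theorems~\ref{thm:formula} and~\ref{thm:main}]
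Lemma~\ref{lem:ergodic} and Propositions~\ref{prop:ac}
and~\ref{prop:entropy} together give Theorem~\ref{thm:formula}.

The function $D$ is continuous on $[\frac12,1)$, vanishes at $\frac12$, and
tends to infinity as $p\to1$. Given $c\in[0,h)$, choose $p$ with
$\ell D(p)=c$. Then $(\Omega,m_p)$ is an ergodic stationary space with
entropy $c$. The remaining value $c=h$ is attained by the Poisson boundary.
\end{proof}

\begin{remark}
In fact $h_\mu(\Omega,m_p)=\min\{\ell D(p),h\}$ for all $p\in[\frac12,1)$.
If $\frac12\le p'<p$, then $m_{p'}$ is obtained from $m_p$ by reversing the
edges independently with a suitable probability. This operation commutes with
$G$ and cannot increase the relative entropies in \eqref{eq:def}. So
$h_\mu(\Omega,m_p)$ is non-decreasing in $p$. It is also at most $h$, and
Theorem~\ref{thm:formula} then forces it to equal $h$ once
$\ell D(p)\ge h$.
\end{remark}

\begin{thebibliography}{99}

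\bibitem{AIM}
Y.~Arano, Y.~Isono and A.~Marrakchi,
\emph{Ergodic theory of affine isometric actions on Hilbert spaces},
Geom. Funct. Anal. \textbf{31} (2021); arXiv:1911.04272.

\bibitem{ACHZ}
E.~Arias-Castro, E.~J.~Cand\`es, H.~Helgason and O.~Zeitouni,
\emph{Searching for a trail of evidence in a maze},
Ann. Statist. \textbf{36} (2008), 1726--1757.

\bibitem{BP}
N.~Berger and Y.~Peres,
\emph{Detecting the trail of a random walker in a random scenery},
Electron. J. Probab. \textbf{18} (2013); arXiv:1210.0314.

\bibitem{Bowen}
L.~Bowen,
\emph{Random walks on random coset spaces with applications to Furstenberg
entropy}, Invent. Math. \textbf{196} (2014), 485--510.

\bibitem{BO}
J.~Brieussel and H.~Oppelmayer,
\emph{Continuity of Furstenberg entropy on Bowen Poisson bundles},
arXiv:2610.29561.

\bibitem{BZ}
J.~Brieussel and T.~Zheng,
\emph{Furstenberg entropy spectra of stationary actions of semisimple Lie
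groups}, arXiv:2307.01495.

\bibitem{Derriennic}
Y.~Derriennic,
\emph{Quelques applications du th\'eor\`eme ergodique sous-additif},
Ast\'erisque \textbf{74} (1980), 183--201.

\bibitem{Furstenberg}
H.~Furstenberg,
\emph{Noncommuting random products},
Trans. Amer. Math. Soc. \textbf{108} (1963), 377--428.

\bibitem{Guivarch}
Y.~Guivarc'h,
\emph{Sur la loi des grands nombres et le rayon spectral d'une marche
al\'eatoire}, Ast\'erisque \textbf{74} (1980), 47--98.

\bibitem{HY}
Y.~Hartman and A.~Yadin,
\emph{Furstenberg entropy of intersectional invariant random subgroups},
Compos. Math. \textbf{154} (2018); arXiv:1701.08350.

\bibitem{Kaimanovich}
V.~A.~Kaimanovich,
\emph{Hausdorff dimension of the harmonic measure on trees},
Ergodic Theory Dynam. Systems \textbf{18} (1998), 631--660.

\bibitem{KV}
V.~A.~Kaimanovich and A.~M.~Vershik,
\emph{Random walks on discrete groups: boundary and entropy},
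Ann. Probab. \textbf{11} (1983), 457--490.

\bibitem{Ledrappier}
F.~Ledrappier,
\emph{Some asymptotic properties of random walks on free groups},
in: Topics in probability and Lie groups: boundary theory,
CRM Proc. Lecture Notes \textbf{28}, Amer. Math. Soc., 2001, 117--152.

\bibitem{LePrince}
V.~Le~Prince,
\emph{A relation between dimension of the harmonic measure, entropy and drift
for a random walk on a hyperbolic space},
Electron. Commun. Probab. \textbf{13} (2008), 45--53.

\bibitem{Lyons}
R.~Lyons,
\emph{A simple path to Biggins' martingale convergence for branching random
walk}, in: Classical and modern branching processes,
IMA Vol. Math. Appl. \textbf{84}, Springer, 1997, 217--221.

\bibitem{LPP}
R.~Lyons, R.~Pemantle and Y.~Peres,
\emph{Conceptual proofs of $L\log L$ criteria for mean behavior of branching
processes}, Ann. Probab. \textbf{23} (1995), 1125--1138.

\bibitem{NZ}
A.~Nevo and R.~J.~Zimmer,
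\emph{Rigidity of Furstenberg entropy for semisimple Lie group actions},
Ann. Sci. \'Ecole Norm. Sup. \textbf{33} (2000), 321--343.

\bibitem{RGY}
L.~Ron-George and A.~Yadin,
\emph{Full realization of ergodic IRS entropy in $SL_2(\mathbb{Z})$ and free
groups}, arXiv:2106.10172.

\bibitem{VW}
S.~Vaes and J.~Wahl,
\emph{Bernoulli actions of type $\mathrm{III}_1$ and $L^2$-cohomology},
Geom. Funct. Anal. \textbf{28} (2018), 518--562.

\end{thebibliography}

\end{document}
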